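# Generating nilpotent fusion categories: a short proof of Natale's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natale proved that a braided nilpotent fusion category with cyclic universal grading group has a faithful simple object. We prove this in a few lines, directly from the definitions. The same proof gives Gelaki's recent generalization. A separate argument shows that the theorem holds for every nilpotent fusion category, with no commutativity hypothesis. We also give elementary proofs of Natale's two theorems on Tambara–Yamagami fusion rules.

## 1. Introduction

Let $\mathcal C$ be a fusion category over an algebraically closed field. Its *adjoint subcategory* $\mathcal C_{\rm ad}$ is generated by the objects $Y\otimes Y^*$ with $Y$ simple. Thus the simple objects of $\mathcal C_{\rm ad}$ are the simple summands of tensor products of such objects. Put $\mathcal C^{(0)}=\mathcal C$ and $\mathcal C^{(i+1)}=(\mathcal C^{(i)})_{\rm ad}$. The category is *nilpotent* if $\mathcal C^{(n)}=\mathrm{Vec}$ for some $n$.

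The *universal grading* $\mathcal C=\bigoplus_{g\in U(\mathcal C)}\mathcal C_g$ is a grading by a finite group in which every component is nonzero and $\mathcal C_e=\mathcal C_{\rm ad}$ [GN].

An object $X$ is *faithful* if the fusion subcategory it generates is $\mathcal C$. Equivalently, every simple object occurs in a tensor power of $X$ [EGNO, §4.11]. Its *order* $\operatorname{ord}(X)$ is the least $m\ge1$ such that $\mathbf 1$ occurs in $X^{\otimes m}$.

The main theorem of [N] is the following. Its substantial part is (b). We use the numbering of the arXiv version of [N].

**Theorem 1** (Natale [N, Theorems 4.1 and 4.7]). *Let $\mathcal C$ be a fusion category.*

*(a) For $X$ simple, the order of $\deg X$ in $U(\mathcal C)$ divides $\operatorname{ord}(X)$. If a set of simple objects generates $\mathcal C$, their degrees generate $U(\mathcal C)$. In particular, if $X$ is simple and faithful, then $U(\mathcal C)$ is cyclic of order dividing $\operatorname{ord}(X)$.*

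*(b) If $\mathcal C$ is braided and nilpotent and $U(\mathcal C)$ is cyclic, then $\mathcal C$ has a faithful simple object.*

### Previous proofs

Natale first proves a generation criterion [N, Theorem 2.1]: in a nilpotent fusion category with commutative Grothendieck ring, a fusion subcategory $\mathcal D$ that meets every component $\mathcal C_g$ equals $\mathcal C$. That proof uses:

- the description of the $\mathcal C_g$ as indecomposable bimodule categories;
- the commutator subcategory $\mathcal D^{co}$ of [GN] and the inclusion $(\mathcal D^{co})_{\rm ad}\subseteq\mathcal D$;
- two inductions, one up and one down the tower $\mathcal D\subseteq\mathcal D^{co}\subseteq(\mathcal D^{co})^{co}\subseteq\cdots$.

She then proves (b) in prime power dimension. She obtains the general case from the Sylow decomposition of braided nilpotent categories [DGNO] and a lemma on Deligne products.

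The best later result I know is due to Gelaki [G, Theorem 3.3]. He works in any characteristic and assumes only that $\mathcal C$ is nilpotent and that

$$[A][A^*]\ \text{ is central in the Grothendieck ring for every simple }A. \tag{Z}$$

He deduces (b) from the generation criterion directly, by choosing a simple object whose degree generates $U(\mathcal C)$. This removes the Sylow decomposition. The introduction of [G], on which I base the comparison, describes the proof of the criterion as an extension of the commutator construction of [GN] and of Natale's criterion.

### What is new

**The simpler proof is Section 2, which is complete in itself.** It proves the generation criterion, in Gelaki's generality, by one induction along the series that defines nilpotency. It needs no commutator subcategories, bimodule categories, dimensions or Sylow decomposition. Its only inputs are the definitions above.

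The remaining sections are complements and are not used for Theorem 1. Section 3 removes hypothesis (Z) altogether; to my knowledge this result is new. Section 4 gives short proofs of the other two principal results of [N].

## 2. The proof

We identify a fusion subcategory, or a graded component, with its set of isomorphism classes of simple objects. For sets $S,T$ of simple objects, let $ST$ be the set of simple summands of the objects $X\otimes Y$ with $X\in S$ and $Y\in T$. We write $X$ for $\{X\}$. This product is associative and preserves inclusions, and $\mathbf 1\in XX^*$.

Under (Z), each set $AA^*$ commutes with every set $S$. Every braided category satisfies (Z).

**Proposition 2.** *Let $\mathcal C$ be nilpotent and satisfy* (Z). *If a fusion subcategory $\mathcal D$ meets every component $\mathcal C_g$, then $\mathcal D=\mathcal C$.*

*Proof.* Given a simple $Y$, choose $X\in\mathcal D$ of the same degree. Then $Y\in X(X^*Y)$ and $X^*Y\subseteq\mathcal C_{\rm ad}$. Hence

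$$\mathcal C=\mathcal D\,\mathcal C_{\rm ad}. \tag{1}$$

We show by induction that $\mathcal C=\mathcal D\,\mathcal C^{(i)}$ for all $i$. This is clear for $i=0$. If it holds for $i$, then each simple $Y$ lies in $XA$ for some $X\in\mathcal D$ and $A\in\mathcal C^{(i)}$, so

$$YY^*\subseteq XAA^*X^*=(XX^*)(AA^*).$$

Here $XX^*\subseteq\mathcal D$ and $AA^*\subseteq\mathcal C^{(i+1)}$. Multiplying such inclusions and moving the central factors $AA^*$ to the right gives $\mathcal C_{\rm ad}\subseteq\mathcal D\,\mathcal C^{(i+1)}$. By (1), $\mathcal C=\mathcal D\,\mathcal C^{(i+1)}$.

Since $\mathcal C^{(n)}=\{\mathbf 1\}$ for some $n$, we get $\mathcal C=\mathcal D$. ∎

*Proof of Theorem 1.* If $\mathbf 1$ occurs in $X^{\otimes m}$, then $(\deg X)^m=e$. The degrees occurring in the fusion subcategory generated by simple objects $X_j$ form the subgroup generated by the $\deg X_j$. Since every component is nonzero, this proves (a).

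For (b), choose any simple $X$ whose degree generates $U(\mathcal C)$. The fusion subcategory generated by $X$ meets every component, so it is $\mathcal C$ by Proposition 2. ∎

The proof of Proposition 2 is modelled on the classical proof that $H[G,G]=G$ forces $H=G$ in a nilpotent group $G$. The rearrangement of $YY^*$ also underlies the known fact that a join of nilpotent subcategories of a braided fusion category is nilpotent; see [DN, §2].

## 3. No commutativity is needed

**Theorem 3.** *Let $\mathcal C$ be any nilpotent fusion category. A fusion subcategory $\mathcal D$ that meets every component $\mathcal C_g$ equals $\mathcal C$.*

*Consequently, a set of simple objects generates $\mathcal C$ if and only if their degrees generate $U(\mathcal C)$. In particular, $\mathcal C$ has a faithful simple object if and only if $U(\mathcal C)$ is cyclic.*

We use **Wielandt's join theorem**: in a finite group, a subgroup generated by subnormal subgroups is subnormal ([W]; see [I, Chapter 2]). We also use Frobenius reciprocity for simple objects:

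$$Z\in XY\iff X\in ZY^*\iff Y\in X^*Z.$$

Finally, in the universal grading of any fusion category $\mathcal E$,

$$X\mathcal E_h=\mathcal E_{gh}\quad\text{and}\quad \mathcal E_hX=\mathcal E_{hg}\qquad\text{for }X\in\mathcal E_g. \tag{2}$$

Indeed, each $Y\in\mathcal E_{gh}$ lies in $X(X^*Y)\subseteq X\mathcal E_h$, and the second equality is symmetric.

*Proof of Theorem 3.* The consequences follow as in Section 2. We prove the first assertion by induction on the least $n$ with $\mathcal C^{(n)}=\{\mathbf 1\}$. The case $n=0$ is trivial.

Put $\mathcal A=\mathcal C_{\rm ad}$, $G=U(\mathcal A)$ and $\mathcal N=\mathcal A_{\rm ad}$. By (2), the rule $g\cdot S=\mathcal A_gS$ defines an action of $G$ on the subsets $S\subseteq\mathcal C$ with $\mathcal NS=S$. The action commutes with right multiplication by any set $T$, so

$$\operatorname{Stab}(S)\subseteq\operatorname{Stab}(ST). \tag{3}$$

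For simple $X,Y\in\mathcal C$ we have

$$g\cdot\mathcal NX=\mathcal NY\iff Y\in\mathcal A_gX. \tag{4}$$

The forward implication holds because $g\cdot\mathcal NX=\mathcal A_gX$. Conversely, if $Y\in\mathcal A_gX$, then $X\in\mathcal A_{g^{-1}}Y$ by reciprocity, so $\mathcal NY\subseteq\mathcal A_gX\subseteq\mathcal NY$.

For simple $X\in\mathcal C$, let $H_X=\operatorname{Stab}(\mathcal NX)\le G$.

*Step 1: the subgroups $H_X$ with $X\in\mathcal D$, together with their conjugates, generate $G$.*

By (4) and reciprocity, $H_Y$ is the set of $G$-degrees of the elements of $YY^*$. The sets $YY^*$ generate $\mathcal A$, so the subgroups $H_Y$ with $Y\in\mathcal C$ generate $G$.

By (2) and the hypothesis on $\mathcal D$, each $Y$ lies in $\mathcal AX$ for some $X\in\mathcal D$. By (4), $\mathcal NY$ and $\mathcal NX$ lie in the same orbit. Thus $H_Y$ is conjugate to $H_X$.

*Step 2: each $H_X$ is subnormal in $G$.*

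Let $S_i=\mathcal NX\mathcal C^{(i)}$ and $K_i=\operatorname{Stab}(S_i)$. Then $S_0=\mathcal C$, $S_n=\mathcal NX$ and $S_i=S_{i+1}\mathcal C^{(i)}$. By (3),

$$H_X=K_n\le K_{n-1}\le\dots\le K_0=G.$$

Fix $i<n$ and $g\in K_i$, and choose $Y\in\mathcal A_gX\subseteq g\cdot S_i=S_i$. Then $Y\in\mathcal NXB$ for some simple $B\in\mathcal C^{(i)}$, and so $X\in\mathcal NYB^*$.

Write $\mathcal E=\mathcal C^{(i+1)}$. Applying (2) to $\mathcal C^{(i)}$ gives $B\mathcal E=\mathcal EB$ and $B^*\mathcal EB=\mathcal E$. Therefore

$$\mathcal NY\mathcal E\subseteq\mathcal NXB\mathcal E=\mathcal NX\mathcal EB\subseteq\mathcal NYB^*\mathcal EB=\mathcal NY\mathcal E.$$

All these sets are thus equal. By (4), this says that $g\cdot S_{i+1}=S_{i+1}B$. Now (3) gives $K_{i+1}\subseteq gK_{i+1}g^{-1}$. Hence $K_{i+1}$ is normal in $K_i$.

*Step 3: conclusion.*

By Wielandt's theorem, $L=\langle H_X:X\in\mathcal D\rangle$ is subnormal in $G$. A proper subnormal subgroup lies in a proper normal subgroup, so Step 1 forces $L=G$.

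The fusion subcategory $\mathcal D\cap\mathcal A$ contains $XX^*$ for every $X\in\mathcal D$. Its $G$-degrees therefore form a subgroup containing $L=G$. The induction hypothesis, applied to $\mathcal A$, gives $\mathcal A\subseteq\mathcal D$. Equation (1), whose proof did not use (Z), now gives $\mathcal C=\mathcal D$. ∎

Sections 2 and 3 use only the fusion rules. They hold in every characteristic, and for fusion rings.

## 4. The Tambara–Yamagami theorems

In this section the field has characteristic zero. A fusion category has *generalized Tambara–Yamagami fusion rules* if it is not pointed and the product of any two non-invertible simple objects is a sum of invertible objects. An *Ising category* has exactly three simple objects $\mathbf 1,\psi,\sigma$, with $\psi$ invertible and $\sigma\otimes\sigma\cong\mathbf 1\oplus\psi$.

Natale's proof of Theorem 4 below uses de-equivariantization, the splitting of slightly degenerate pointed categories, and Müger's factorization theorem. Later work treats degenerate braidings as well [Y, DNS]; the structure theorem in [DNS] rests on a classification of cyclic extensions. Natale's proof of Theorem 5 uses Theorem 4, Siehler's formulas for the braidings, and exact sequences of fusion categories.

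Our proofs need only the following elementary facts. In a ribbon fusion category, let $g,h$ be invertible and let $Y,Z$ be simple. By reciprocity, $g$ occurs in $Z\otimes Y^*$ once if $Z=gY$, and not at all otherwise.

Since $g\otimes Y$ is simple, the double braiding on it is a scalar $b(g,Y)$. The hexagon axioms and naturality give $b(g,h)=b(h,g)$ and

$$b(gh,Y)=b(g,Y)\,b(h,Y),\qquad b(g,W)=b(g,Y)\,b(g,Z)\quad\text{for }W\in YZ. \tag{5}$$

The twist satisfies

$$\theta_{gY}=b(g,Y)\,\theta_g\theta_Y,\qquad\theta_{g^{-1}}=\theta_g. \tag{6}$$

In a modular category, if $b(g,Y)=1$ for all $Y$, then $g=\mathbf 1$. Otherwise two rows of the $S$-matrix would be proportional.

**Theorem 4** ([N, Theorem 5.5]). *A modular category $\mathcal C$ has generalized Tambara–Yamagami fusion rules if and only if $\mathcal C\simeq\mathcal I\boxtimes\mathcal B$ as ribbon categories, where $\mathcal I$ is an Ising category and $\mathcal B$ is a pointed modular category.*

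*Proof.* Such a product clearly has these fusion rules.

Conversely, let $G$ be the abelian group of invertible objects, fix a non-invertible simple $X$, and put $\Gamma=\{g\in G:gX=X\}$. For each non-invertible simple $Y$, the object $Y\otimes X^*$ has an invertible summand, so $Y\in GX$. Also $X\otimes X^*\cong\bigoplus_{\gamma\in\Gamma}\gamma$, so $\Gamma\neq1$. Write $X^*=t^{-1}X$ with $t\in G$. Then $t\in XX$, and hence

$$b(g,X)^2=b(g,t)\qquad(g\in G). \tag{7}$$

*The radical.* Let $R$ be the radical of the bicharacter $b$ on $G$. Applying (5) to $\gamma X=X$ shows that $\Gamma\subseteq R$. By (7), $r\mapsto b(r,X)$ is a homomorphism $R\to\{\pm1\}$. It is injective by modularity, since every simple object lies in $G\cup GX$. Thus $\Gamma=R=\{\mathbf 1,\psi\}$, with $b(\psi,X)=-1$, and $b$ is nondegenerate on $G/\Gamma$.

*A self-dual object.* If $a^2\in\Gamma$, then $aX=a^{-1}X$. Comparing twists by (6) gives $b(a,X)^2=1$, so $b(a,t)=1$. (This comparison is in the spirit of [M, Lemma 5.4].)

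Thus $t\Gamma$ annihilates the 2-torsion of $G/\Gamma$. That annihilator is the subgroup of squares: it contains the squares, and by nondegeneracy it has the same order. Choose $u\in G$ with $t\in u^2\Gamma$, and put $\sigma=u^{-1}X$. Then $\sigma^*=ut^{-1}X=\sigma$, so

$$\sigma\otimes\sigma\cong X\otimes X^*\cong\mathbf 1\oplus\psi.$$

Hence $\mathcal I=\{\mathbf 1,\psi,\sigma\}$ is an Ising subcategory.

*The splitting.* Since $\mathbf 1\in\sigma\sigma$, the character $b(\,\cdot\,,\sigma)$ of $G$ takes values $\pm1$. Its value at $\psi$ is $-1$. So $G=\Gamma\times H$, where $H$ is its kernel.

The pointed subcategory $\mathcal B$ with simple objects $H$ centralizes $\mathcal I$. The tensor product therefore defines a ribbon functor $\mathcal I\boxtimes\mathcal B\to\mathcal C$. This is an equivalence, because $h$, $\psi h$ and $\sigma h$, for $h\in H$, list each simple object of $\mathcal C$ exactly once. Finally, $S_{\mathcal C}=S_{\mathcal I}\otimes S_{\mathcal B}$ is invertible, so both factors are modular. ∎

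A *Tambara–Yamagami category* has a group $G$ of invertible objects and one further simple object $X$, with $X\otimes X\cong\bigoplus_{g\in G}g$. It is integral exactly when $|G|$ is a square. A *modularization* is a ribbon functor $F:\mathcal C\to\widetilde{\mathcal C}$ to a modular category such that every simple object of $\widetilde{\mathcal C}$ is a summand of some $F(V)$.

**Theorem 5** ([N, Theorem 6.5]). *Let $F:\mathcal C\to\widetilde{\mathcal C}$ be a modularization of a ribbon Tambara–Yamagami category. Then $\widetilde{\mathcal C}$ is pointed if $\mathcal C$ is integral, and is an Ising category otherwise.*

*Proof.* For $g,h\in G$, the relations $hX=X$ and $\mathbf 1\in XX$ give $b(g,h)=1$ and $b(g,X)=\pm1$. If $b(g,X)=1$, then $g$ centralizes $\mathcal C$, so $F(g)$ centralizes $\widetilde{\mathcal C}$, and hence $F(g)\cong\mathbf 1$. Thus the group $P=F(G)$ has order at most 2.

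Let $m$ be the length of $F(X)$, and fix a simple summand $Y$ of it. Every simple summand $Z$ of $F(X)$ satisfies $ZY^*\subseteq P$, and therefore lies in $PY$. So the set of simple objects of $\widetilde{\mathcal C}$ is $P\cup PY$.

If $Y$ is invertible, then $\widetilde{\mathcal C}$ is pointed. Counting the summands of $F(X)\otimes F(X)$ gives $|G|=m^2$, so $\mathcal C$ is integral.

Otherwise $P=\{\mathbf 1,\psi\}$ and $Y\otimes Y^*\cong\mathbf 1\oplus\psi$, so $\psi Y=Y$. The simple objects are then $\mathbf 1,\psi,Y$, and $\widetilde{\mathcal C}$ is an Ising category. The same count gives $|G|=2m^2$, so $\mathcal C$ is not integral. ∎

## References

[DGNO] V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, *Group-theoretical properties of nilpotent modular categories*, arXiv:0704.0195.

[DN] J. Dong, S. Natale, *On the classification of almost square-free modular categories*, Algebr. Represent. Theory 21 (2018).

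[DNS] J. Dong, S. Natale, H. Sun, *A class of prime fusion categories of dimension $2^N$*, arXiv:1910.07034.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, Amer. Math. Soc., 2015.

[G] S. Gelaki, *Simple generators of fusion categories in arbitrary characteristic*, arXiv:2612.02911.

[GN] S. Gelaki, D. Nikshych, *Nilpotent fusion categories*, Adv. Math. 217 (2008), 1053–1071.

[I] I. M. Isaacs, *Finite Group Theory*, Amer. Math. Soc., 2008.

[M] M. Müger, *Galois theory for braided tensor categories and the modular closure*, Adv. Math. 150 (2000), 151–201.

[N] S. Natale, *Faithful simple objects, orders and gradings of fusion categories*, Algebr. Geom. Topol. 13 (2013), 1489–1511; arXiv:1110.1686.

[W] H. Wielandt, *Eine Verallgemeinerung der invarianten Untergruppen*, Math. Z. 45 (1939), 209–244.

[Y] Z. Yu, *On slightly degenerate fusion categories*, arXiv:1903.06345.
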